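\documentclass[12pt,reqno]{amsart}
\usepackage{mathtools,amssymb,mathrsfs,enumerate}
\usepackage[hmarginratio={1:1},scale=0.8]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\kn}{\mathcal K^n}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{{S^{n-1}}}
\newcommand{\wt}{\widetilde}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\title{The $L_p$ chord Minkowski problem and essential subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $L_p$ chord Minkowski problem asks which measures on the sphere are $L_p$ chord measures of convex bodies. We prove existence for $0\le p<1$ and all $q>0$, with no symmetry or hemisphere assumption, under a condition on the essential subspaces of the support only. For $0<p<1$, this covers every nonzero measure whose support does not positively span a proper subspace, and it settles the planar problem. For $p=0$, it extends the known results even for cone-volume measures, and its constants are optimal for polytopes containing the origin in their interiors.
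\end{abstract}

\maketitle

\section{Introduction}

Many invariants of convex bodies can be differentiated, and their differentials are measures on the unit sphere. Deciding which measures arise in this way is the \emph{Minkowski problem} of the invariant. For volume, this is the classical problem of Minkowski and Aleksandrov; see \cite{Sch}. Its $L_p$ version goes back to Lutwak \cite{Lut}. When $p<1$, solvability depends on how the given measure is distributed among subspaces, as the solution of the even logarithmic Minkowski problem by B\"or\"oczky-Lutwak-Yang-Zhang \cite{BLYZ} shows.

Integral geometry supplies a family of invariants that contains the volume. For $q>0$ and a convex body $K$ in $\rn$, $n\ge2$, the \emph{chord integral} is
\[
I_q(K)=\int_{\mathscr L^n}|K\cap\ell|^q\,d\ell,
\]
where $\mathscr L^n$ is the space of lines, and $I_1$ is the volume. Lutwak-Xi-Yang-Zhang \cite{LXYZ} found the differential of $I_q$, the \emph{chord measure} $F_q(K,\cdot)$, and solved its Minkowski problem. For $p<1$ and $o\in K$, the \emph{$L_p$ chord measure} and the \emph{cone-chord measure} are given by
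\[
dF_{p,q}(K,\cdot)=h_K^{1-p}\,dF_q(K,\cdot),\qquad G_q(K,\cdot)=\frac1{n+q-1}F_{0,q}(K,\cdot).
\]
When $q=1$, they are the $L_p$ surface area measure and the cone-volume measure.
\vskip 5pt
\noindent\textbf{The $L_p$ chord Minkowski problem.} Fix $p<1$ and $q>0$. For which finite Borel measures $\mu$ on $\sn$ is there a convex body $K$ with $o\in K$ and $F_{p,q}(K,\cdot)=\mu$?
\vskip 5pt
For $0<p<1$, even measures were treated by Xi-Yang-Zhang-Zhao \cite{XYZZ}. Guo-Xi-Zhao \cite{GXZ} then proved existence for every measure that is not concentrated on a closed hemisphere. Our first result removes this hypothesis, apart from one degenerate situation.

\begin{theorem}\label{thm p}
Let $0<p<1$, $q>0$, and let $\mu$ be a nonzero finite Borel measure on $\sn$. If the positive hull of $\supp\mu$ is not a proper subspace of $\rn$, then there is a convex body $K$ with $o\in K$ such that
\[
F_{p,q}(K,\cdot)=\mu.
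\]
When $n=2$, the hypothesis says that $\supp\mu$ is not a pair of antipodal points, and it is also necessary.
\end{theorem}

For $q=1$, Theorem \ref{thm p} is due to Bianchi-B\"or\"oczky-Colesanti-Yang \cite{BBCY}, following Zhu \cite{Zhu2}, Chen-Li-Zhu \cite{CLZ1}, and B\"or\"oczky-Trinh \cite{BT}. Saroglou \cite{Sar} showed that, for $q=1$, every proper subspace carries a measure with no solution. The proof in \cite{BBCY} symmetrizes the measure and then cuts the resulting body with a cone. This is not available for general $q$, because $F_q$ is nonlocal and the cut changes the measure of the part that remains.

The case $p=0$ is the \emph{chord log-Minkowski problem}. We write $\mu(\xi)$ for $\mu(\xi\cap\sn)$. The \emph{subspace mass inequality} for a subspace $\xi$ of dimension $k\in\{1,\dots,n-1\}$ reads
\begin{equation}\label{eq smi}
\frac{\mu(\xi)}{|\mu|}<\lambda_k:=\frac{k+\min\{k,q-1\}}{n+q-1}.
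\end{equation}
Let $1<q<n+1$. If \eqref{eq smi} holds for \emph{all} $\xi$, then a solution exists. This was proved in \cite{LXYZ} for even measures and in \cite{GXZ} in general. The case $q=1$ is due to Chen-Li-Zhu \cite{CLZ2}, and the range $0<q<1$ was treated by Qin \cite{Qin}. Recently, Liu-Lu-Sun \cite{LLS} proved for $1<q<n+1$ that \eqref{eq smi} is necessary for an origin-symmetric solution.

Without symmetry, \eqref{eq smi} need not hold for all $\xi$. Discrete measures in general position that are not concentrated on a closed hemisphere are always solvable; see Zhu \cite{Zhu1} for $q=1$ and \cite{GXZ} for $q>0$. For $q=1$ and discrete measures not concentrated on a closed hemisphere, B\"or\"oczky-Heged\H{u}s-Zhu \cite{BHZ} showed that it is enough to test the subspaces that are positively spanned by the atoms lying in them. They called these subspaces essential. We extend their notion to arbitrary measures.

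Let $\Omega=\supp\mu$, and let $L$ be the largest linear subspace contained in the closed convex cone generated by $\Omega$. Thus $L=\rn$ exactly when $\mu$ is not concentrated on a closed hemisphere. We call a subspace $\xi$ with $1\le\dim\xi\le n-1$ \emph{essential} if $\xi\subset L$ and
\begin{equation}\label{eq essential}
\text{the closure of }\{v\in\Omega: v\cdot x>0\}\text{ meets }\xi,\qquad\text{for every }x\in L\setminus\xi^\perp .
\end{equation}
For finite $\Omega$ this is the notion of \cite{BHZ}. A line is essential exactly when both of its unit vectors lie in $\Omega$; see Lemma \ref{lemma essential}.

\begin{theorem}\label{thm log}
Let $q>0$, and let $\mu$ be a nonzero finite Borel measure on $\sn$. If \eqref{eq smi} holds for every essential subspace, then there is a convex body $K$ with $o\in K$ such that
\[
G_q(K,\cdot)=\mu.
\]
If, in addition, $\mu$ has finite support and is not concentrated on a closed hemisphere, then $K$ can be taken to be a polytope with $o\in\Int K$.
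\end{theorem}

Theorem \ref{thm log} contains both results of \cite{GXZ} for $p=0$, as well as the cases of strict inequality in \cite{CLZ2} and \cite{BHZ}. To our knowledge it is new even for $q=1$. For example, it shows that \emph{every} nonzero measure concentrated on an open hemisphere is a cone-chord measure, whatever its atoms are. Indeed, the essential subspaces of such a measure lie in the equator and have no mass.

None of the constants in Theorem \ref{thm log} can be improved in the statement about polytopes.

\begin{theorem}\label{thm optimal}
Let $q>0$, $1\le k\le n-1$, and $\lambda_k<\lambda<1$. There is a probability measure $\mu$, supported on $n+2$ points and not concentrated on a closed hemisphere, with the following properties. It has exactly one essential subspace $\xi$, we have $\dim\xi=k$ and $\mu(\xi)=\lambda$, and no convex body with $o\in\Int K$ satisfies $G_q(K,\cdot)=\mu$.
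\end{theorem}

For cone-volume measures, and for all $q$ in the plane, we also determine the supports on which the problem has no obstruction at all.

\begin{theorem}\label{thm support}
Let $\Omega\subset\sn$ be nonempty and closed, and suppose that $q=1$ or $n=2$. The following are equivalent.
\begin{enumerate}[(i)]
\item Every finite Borel measure with support $\Omega$ equals $G_q(K,\cdot)$ for some convex body $K$ with $o\in K$.
\item No set of at most $n$ points of $\Omega$ has the origin in its convex hull.
\end{enumerate}
The implication (ii)$\Rightarrow$(i) holds for all $n\ge2$ and $q>0$.
\end{theorem}

These results do not give a full characterization. The condition in Theorem \ref{thm log} is not necessary, as a trapezoid with the origin near its shorter base shows for $q=1$; see also \cite{LLSX}. We do not know whether Theorem \ref{thm optimal} holds when $o\in\partial K$ is allowed, or whether taking the closure in \eqref{eq essential} is needed.

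The method of \cite{CW,Zhu1,GXZ} maximizes an entropy over the position of the origin and then minimizes over bodies. On a hemisphere, the support does not bound any polytope, and adding normals may create essential subspaces of large mass. We instead keep the origin at the apex of a fixed cone, whose facets carry no $L_p$ chord measure. The cone is constructed in Section \ref{sec cone}. In Section \ref{sec discrete} we find approximate solutions of discrete problems by a saddle point argument that links along $L$. Section \ref{sec general} passes to the limit, and Section \ref{sec sharp} contains the nonexistence results.

\section{Preliminaries}

\subsection{Basics of convex bodies}
Our general reference is \cite{Sch}. We write $\kn$ for the set of compact convex sets in $\rn$ with nonempty interior, $B$ for the unit ball, $\omega_n$ for its volume, and $\pi_\xi$ for the orthogonal projection onto a subspace $\xi$. The support function of $K$ is $h_K$, and its radial function with respect to $x\in K$ is $\rho_{K,x}$, with $\rho_K=\rho_{K,o}$.

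A set $X\subset\xi$ \emph{positively spans} $\xi$ if its positive hull $\pos X$ equals $\xi$. Equivalently, for every nonzero $x\in\xi$ there is $v\in X$ with $v\cdot x>0$. By compactness, a finite subset of $X$ then has the same property.

By John's theorem, for $K\in\kn$ there are a point $x_K$ and a centered ellipsoid $E_K$ with
\begin{equation}\label{eq john}
x_K+E_K\subset K\subset x_K+nE_K .
\end{equation}
For a centered ellipsoid $E$, let $r_1\le\dots\le r_n$ be its semi-axes and $e_1,\dots,e_n$ the corresponding orthonormal directions. Put
\[
\xi_k(E)=\Span\{e_1,\dots,e_k\},\qquad a_k(E)=\log(r_{k+1}/r_k)\ge0,
\]
with $\xi_0(E)=\{o\}$. Then
\begin{equation}\label{eq ellipsoid}
h_E(v)\ge r_{k+1}\dist(v,\xi_k(E)),\qquad |\pi_{\xi_k(E)}x|\le r_k\quad\text{for }x\in E.
\end{equation}

\subsection{Chord integrals}
Throughout, $q>0$ and $\kappa=n+q-1$. The functional $I_q$ is monotone, continuous, translation invariant, and homogeneous of degree $\kappa$. We have $I_q(K)=\int_\sn g_K(u)\,du$, where
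\[
g_K(u)=\frac1{n\omega_n}\int_{u^\perp}|K\cap(y+\mathbb Ru)|^q\,dy
=\frac1{n\omega_n}\int_K|K\cap(x+\mathbb Ru)|^{q-1}dx .
\]
The function $g_K(u)$ is positive. It is jointly continuous on $\kn\times\sn$, since it is monotone, homogeneous and translation invariant in $K$ and is unchanged when $K$ and $u$ are rotated together.

For $T\in GL(n)$, the second formula gives $g_{TK}(Tu/|Tu|)=|\det T|\,|Tu|^{q-1}g_K(u)$. The map $u\mapsto Tu/|Tu|$ has Jacobian $|\det T|\,|Tu|^{-n}$. Hence
\begin{equation}\label{eq linear}
I_q(TK)=(\det T)^2\int_\sn g_K(u)\,|Tu|^{q-1-n}\,du,
\end{equation}
and, for a centered ellipsoid $E$,
\begin{equation}\label{eq Iq ellipsoid}
I_q(E)=c(n,q)\,V(E)\int_\sn\rho_E(u)^{q-1}\,du .
\end{equation}

The next estimate is a variant, valid for all $q>0$, of one in \cite{LXYZ}. Note that $0<\lambda_1\le\dots\le\lambda_{n-1}<1$.

\begin{lemma}\label{lemma ellipsoid}
For each $\varepsilon\in(0,1)$ and each centered ellipsoid $E$,
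\[
\frac1\kappa\log I_q(E)\le\log r_n-\sum_{k=1}^{n-1}(\lambda_k-\varepsilon)\,a_k(E)+c(n,q,\varepsilon).
\]
\end{lemma}
\begin{proof}
We may assume $r_n=1$, so that $\log r_i=-\sum_{k\ge i}a_k$ and $\log V(E)=\log\omega_n-\sum_k ka_k$. If $q\le1$, then $\rho_E^{q-1}\le r_1^{q-1}$, and \eqref{eq Iq ellipsoid} gives the claim.

If $q>1$, put $t_i=\min\{i,q-1\}-\min\{i-1,q-1\}\in[0,1]$ for $1\le i\le n-1$. We have $\sum_i t_i\le q-1$, $\rho_E\le1$, and $\rho_E(u)\le r_i/|u\cdot e_i|$. Therefore
\[
\rho_E(u)^{q-1}\le\prod_{i=1}^{n-1}\Big(\frac{r_i}{|u\cdot e_i|}\Big)^{(1-\varepsilon)t_i}.
\]
All exponents are less than $1$, so the right side is integrable over $\sn$. Since $\sum_it_i\log r_i=-\sum_k\min\{k,q-1\}a_k$, the claim again follows from \eqref{eq Iq ellipsoid}.
\end{proof}

\subsection{$L_p$ chord measures}
The following facts are from \cite{LXYZ}. With $\nu_K$ the Gauss map,
\begin{equation}\label{eq def F}
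F_q(K,\eta)=\frac{2q}{\omega_n}\int_{\nu_K^{-1}(\eta)}\wt V_{q-1}(K,z)\,d\mathcal H^{n-1}(z),\qquad
\wt V_{q-1}(K,z)=\frac1n\int_{\{\rho_{K,z}>0\}}\rho_{K,z}^{q-1}\,du .
\end{equation}
The measure $F_q(K,\cdot)$ is finite, translation invariant, and has the same null sets as the surface area measure. The measure $F_{p,q}(K,\cdot)$ is homogeneous of degree $\kappa-p$ in $K$. For every $x\in\rn$,
\begin{equation}\label{eq total}
\int_\sn v\,dF_q(K,v)=o,\qquad\int_\sn h_{K-x}\,dF_q(K,\cdot)=\kappa I_q(K).
\end{equation}
For $q>1$, we also have
\begin{equation}\label{eq riesz}
\wt V_{q-1}(K,z)=\frac{q-1}n\int_{K-z}|x|^{q-1-n}dx,\qquad
I_q(K)=\frac{q(q-1)}{n\omega_n}\int_K\int_K|x-y|^{q-1-n}\,dx\,dy.
\end{equation}

We need the variational formula \cite[Theorem 5.5]{LXYZ}, in the discrete form stated in \cite[Section 2]{GXZ}. Let $v_1,\dots,v_N$ be distinct unit vectors, and let $P=\{x:x\cdot v_i\le z_i\text{ for all }i\}$ be a convex body. Then
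\begin{equation}\label{eq variation}
\frac{\partial}{\partial z_i}I_q(P)=F_q(P,\{v_i\}).
\end{equation}
By translation invariance, the $z_i$ need not be positive.

Finally, $F_q(K,\cdot)$ is weakly continuous in $K\in\kn$ \cite{XYZZ}. Hence, for $p<1$, the measure $F_{p,q}(K,\cdot)$ is weakly continuous on the set of convex bodies that contain the origin.

\section{Polytopes in a fixed cone}\label{sec cone}

We begin with elementary properties of essential subspaces.

\begin{lemma}\label{lemma essential}
Let $\xi$ be a subspace with $1\le\dim\xi\le n-1$.
\begin{enumerate}[(a)]
\item If $\Omega\cap\xi$ positively spans $\xi$, then $\xi$ is essential. The converse holds if $\Omega$ is finite or $\dim\xi=1$.
\item If $\xi$ is essential, then $o$ is in the convex hull of $\Omega\cap\xi$.
\item If $\xi$ is essential and $\Omega\subset\xi$, then $\pos\Omega=\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
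If (b) fails, there is a nonzero $x\in\xi$ with $v\cdot x<0$ for all $v$ in the compact set $\Omega\cap\xi$. This contradicts \eqref{eq essential}. The converse in (a) for lines follows from (b), and the rest of (a) is immediate from the definition. In (c), we have $\xi\subset L\subset\overline{\pos\Omega}\subset\xi$, and a dense convex subset of $\xi$ equals $\xi$.
\end{proof}

From here to the end of Section \ref{sec general}, we fix $p\in[0,1)$ and set
\[
\Lambda_k=\begin{cases}1,&0<p<1,\\ \lambda_k,&p=0.\end{cases}
\]
We assume that $\mu$ is a probability measure and that
\begin{equation}\label{eq hypothesis}
\mu(\xi)<\Lambda_{\dim\xi}\qquad\text{for every essential subspace }\xi.
\end{equation}
For $p=0$ this is the hypothesis of Theorem \ref{thm log}. For $0<p<1$ it follows from the hypothesis of Theorem \ref{thm p}, by Lemma \ref{lemma essential}(c). We abbreviate $x'=\pi_Lx$ and $x''=\pi_{L^\perp}x$. The definition of $L$ gives
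\begin{equation}\label{eq polar}
\max_{v\in\Omega}v\cdot x>0\qquad\text{whenever }x'\ne o.
\end{equation}

The next lemma constructs the cone. The projections onto $L$ of its facet normals are borrowed from $\Omega$, and this keeps them from creating new subspaces of large mass.

\begin{lemma}\label{lemma cone}
There are a finite set $W\subset\sn\setminus\Omega$ and a point $e\in L^\perp$, $|e|\le1$, such that the cone
\[
C=\{x\in\rn:x\cdot w\le0\text{ for all }w\in W\}
\]
contains $e$ in its interior and has the following properties.
\begin{enumerate}[(a)]
\item $x''\cdot v\ge0$ for all $x\in C$ and $v\in\Omega$.
\item $\max_{v\in\Omega}v\cdot x>0$ for all nonzero $x\in C$.
\item Let $\xi$ be a nonzero subspace with $\xi^\perp\cap C\ne\{o\}$. If the closure of $\{v\in\Omega\cup W:v\cdot x>0\}$ meets $\xi$ for every $x\in\rn\setminus\xi^\perp$, then $\mu(\xi)<\Lambda_{\dim\xi}$.
\end{enumerate}
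\end{lemma}
\begin{proof}
If $L=\rn$, take $W=\emptyset$, $C=\rn$ and $e=o$. Then (a) is trivial, (b) is \eqref{eq polar}, and (c) is \eqref{eq hypothesis}.

Suppose $L\ne\rn$. The closed convex cone $\overline{\pos\Omega}\cap L^\perp$ contains no line, and it contains $v''$ for each $v\in\Omega$. So there are a unit vector $e\in L^\perp$ and $c_0>0$ with
\begin{equation}\label{eq e}
e\cdot v\ge c_0|v''|\qquad\text{for all }v\in\Omega.
\end{equation}
Let $x\in L$ be nonzero and $M>0$. By \eqref{eq polar} applied to $x-Me$, some $v\in\Omega$ satisfies
\begin{equation}\label{eq near L}
v\cdot x>M\,e\cdot v\ge Mc_0|v''|.
\end{equation}
Letting $M\to\infty$, we see that $L$ is essential unless $L=\{o\}$. In either case $\mu(L)<1$, so there is $v^*\in\Omega$ with $e\cdot v^*>0$.

By \eqref{eq near L}, for each $j\ge2$ there is a finite set $V_j\subset\{v\in\Omega:|v''|<1/j\}$ whose projection onto $L$ positively spans $L$. Fix a finite set $Y$ of unit vectors that positively spans $L^\perp\cap e^\perp$. (If the space to be spanned is $\{o\}$, the set is empty.) Then $Z_j=\{v':v\in V_j\}\cup Y$ positively spans $e^\perp$. For $0<\theta_j<1/j$, put
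\[
W_j=\Big\{\frac{z-\theta_je}{|z-\theta_je|}:z\in Z_j\Big\},\qquad
C_j=\{x:x\cdot z\le\theta_j\,x\cdot e\text{ for all }z\in Z_j\}.
\]
Then $e\in\Int C_j$, and $W_j\cap\Omega=\emptyset$ by \eqref{eq e}. Each nonzero point of $C_j$ is a positive multiple of $e+\theta_jy$ for some $y$ in the bounded set $\{y\in e^\perp:y\cdot z\le1\text{ for all }z\in Z_j\}$. We can therefore choose $\theta_j$ so small that all unit vectors of $C_j$ are within $1/j$ of $e$. For large $j$, property (a) then follows from \eqref{eq e}, and (b) holds with $v=v^*$.

It remains to show that (c) holds for large $j$. Otherwise, along a subsequence, there are subspaces $\xi^j$ of a fixed dimension $k$ that violate (c) for $W_j$ and converge to some $\xi^0$. Since $(\xi^j)^\perp$ contains a unit vector of $C_j$, we have $\xi^0\perp e$. By \eqref{eq e}, this gives $\Omega\cap\xi^0\subset L$. Hence $\zeta=\pi_L\xi^0$ contains $\Omega\cap\xi^0$, and
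\[
\mu(\zeta)\ge\mu(\xi^0)\ge\limsup_j\mu(\xi^j)\ge\Lambda_k>0,\qquad 1\le\dim\zeta\le k .
\]

We claim that $\zeta$ is essential, which contradicts \eqref{eq hypothesis} because $\Lambda_{\dim\zeta}\le\Lambda_k$. Let $x\in L\setminus\zeta^\perp$. Then $x\notin(\xi^0)^\perp$, so $x\notin(\xi^j)^\perp$ for large $j$. Thus there is $u_j\in\Omega\cup W_j$ with $u_j\cdot x>0$ and $\dist(u_j,\xi^j)<1/j$. If $u_j\in\Omega$, set $v_j=u_j$. If $u_j\in W_j$, then $u_j$ does not come from $Y$, since $Y$ and $e$ are orthogonal to $x$. So it comes from some $v_j\in V_j$, and then $v_j\cdot x>0$ and $|u_j-v_j|=O(1/j)$. Every limit point of the sequence $(v_j)$ lies in $\Omega\cap\xi^0\subset\zeta$. This proves the claim.
\end{proof}

We fix $W$, $C$ and $e$ as in Lemma \ref{lemma cone}. Polytopes in $C$ can become thin only along subspaces of small mass.

\begin{lemma}\label{lemma thin}
Let $P_j\in\kn$ be polytopes with $o\in P_j\subset C$ whose facet normals lie in $\Omega\cup W$, and let $E_j=E_{P_j}$. If $a_k(E_j)\to\infty$ and $\xi_k(E_j)\to\xi$ for some $k$, then $\mu(\xi)<\Lambda_k$.
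\end{lemma}
\begin{proof}
We check the assumptions of Lemma \ref{lemma cone}(c). Let $r_{i,j}$ be the semi-axes of $E_j$, and let $\xi^j=\xi_k(E_j)$.

Let $x_j$ be a point of $P_j$ farthest from $o$. Then $|x_j|\ge r_{n,j}$. Since $x_j\in P_j-P_j\subset2nE_j$, we also have $|\pi_{\xi^j}x_j|\le2nr_{k,j}$. So every limit point of $x_j/|x_j|$ lies in $\xi^\perp\cap C$.

Now let $x\notin\xi^\perp$, and choose $t_j>0$ with $x_{P_j}+t_jx\in\partial P_j$. By \eqref{eq john} and \eqref{eq ellipsoid}, we have $t_j|\pi_{\xi^j}x|\le nr_{k,j}$, so $t_j=O(r_{k,j})$. Let $v_j$ be the normal of a facet through this boundary point. Then
\[
t_j\,x\cdot v_j=h_{P_j-x_{P_j}}(v_j)\ge h_{E_j}(v_j)\ge r_{k+1,j}\dist(v_j,\xi^j).
\]
Hence $x\cdot v_j>0$ and $\dist(v_j,\xi)\to0$, as required.
\end{proof}

\section{The discrete problem}\label{sec discrete}

For each $m\ge2$, choose a finite set $\Omega_m\subset\Omega$ such that every point of $\Omega$ is within $1/m$ of $\Omega_m$. Let $\mu_m$ be the image of $\mu$ under a Borel map that sends each point to a nearest point of $\Omega_m$. Then $\mu_m$ is a probability measure with support exactly $\Omega_m$, and $\mu_m\to\mu$ weakly. By compactness, Lemma \ref{lemma cone}(b) holds with $\Omega_m$ in place of $\Omega$ for large $m$. We consider only such $m$.

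Let $X_m$ be the set of positive functions $z=(z_v)_{v\in\Omega_m}$. For $x\in\rn$, we write $\hat x$ for the function $v\mapsto x\cdot v$. For $z\in X_m$, the set
\[
P_m(z)=\{x\in C:x\cdot v\le z_v\text{ for all }v\in\Omega_m\}
\]
is a polytope with nonempty interior that contains $o$. Define
\[
\Phi_m(z)=\begin{cases}
\displaystyle\Big(1-\frac1m\Big)\frac1p\log\int z^p\,d\mu_m+\frac1m\int\log z\,d\mu_m,&0<p<1,\\[3mm]
\displaystyle\int\log z\,d\mu_m,&p=0.
\end{cases}
\]
This function is smooth, concave and increasing, and it lies between $\log\min z$ and $\log\max z$. It tends to $-\infty$ when $z$ stays bounded and some $z_v$ tends to $0$. Writing $\partial_v=\partial/\partial z_v$, we have
\begin{equation}\label{eq Phi}
\Phi_m(tz)=\Phi_m(z)+\log t,\qquad\sum_vz_v\,\partial_v\Phi_m=1,\qquad z_v\,\partial_v\Phi_m\ge\frac{\mu_m(\{v\})}m.
\end{equation}

We look for almost critical points of the scale invariant functional
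\[
J_m(z)=\Phi_m(z)-\frac1\kappa\log I_q(P_m(z)).
\]
By \eqref{eq variation} and the weak continuity of $F_q$, it is of class $C^1$ on $X_m$, with
\begin{equation}\label{eq dJ}
\partial_vJ_m(z)=\partial_v\Phi_m(z)-\frac{F_q(P_m(z),\{v\})}{\kappa I_q(P_m(z))}.
\end{equation}
Let $E_m(z)=E_{P_m(z)}$. We compare $J_m$ with
\[
\Psi_m(z)=\Phi_m(h_{E_m(z)})-\frac1\kappa\log I_q(E_m(z)).
\]
If $x$ is the John center of $P_m(z)$, then $z-\hat x\ge h_{E_m(z)}$ on $\Omega_m$. So \eqref{eq john} gives
\begin{equation}\label{eq compare}
\Psi_m(z)\le J_m(z)+\log n+\sup_{x\in\Int P_m(z)}\big[\Phi_m(z-\hat x)-\Phi_m(z)\big].
\end{equation}

The entropy estimate in the next proof follows the spherical partition technique of \cite{BLYZ,LXYZ,GXZ}.

\begin{lemma}\label{lemma coercive}
Let $m_j\to\infty$ and $z^j\in X_{m_j}$. If the ratio $r_n/r_1$ of $E_{m_j}(z^j)$ tends to infinity, then $\Psi_{m_j}(z^j)\to\infty$. Moreover, there is a constant $c$ such that $\Psi_m\ge-c$ on $X_m$ for all large $m$.
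\end{lemma}
\begin{proof}
It suffices to prove the first claim along a subsequence of any given subsequence. Write $E_j=E_{m_j}(z^j)$ and $a_{k,j}=a_k(E_j)$, and rescale so that $r_n=1$. We may assume that $\xi_k(E_j)\to\xi_k$ for each $k$. We may also assume that there is a nonempty set $\mathcal G\subset\{1,\dots,n-1\}$ such that $a_{k,j}\to\infty$ for $k\in\mathcal G$, while $a_{k,j}$ is bounded for $k\notin\mathcal G$.

By Lemma \ref{lemma thin}, there are $\sigma,\delta\in(0,1)$ such that the closed set $\{v:\dist(v,\xi_k)\le2\delta\}$ has $\mu$-measure less than $\Lambda_k-\sigma$ for each $k\in\mathcal G$. Put
\[
U_{k,j}=\{v\in\sn:\dist(v,\xi_k(E_j))<\delta\}.
\]
By weak convergence,
\begin{equation}\label{eq U}
\mu_{m_j}(U_{k,j})\le\Lambda_k-\sigma\qquad\text{for }k\in\mathcal G\text{ and large }j .
\end{equation}
The sets $U_{k,j}$ increase with $k$, from $U_{0,j}=\emptyset$ to $U_{n,j}=\sn$. If $i$ is the least index with $v\in U_{i,j}$, then $h_{E_j}(v)\ge\delta r_i$ by \eqref{eq ellipsoid}. In other words,
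\begin{equation}\label{eq entropy}
\log h_{E_j}\ge\log\delta-\sum_{k=1}^{n-1}a_{k,j}\mathbf 1_{U_{k,j}}.
\end{equation}

Let $p=0$. Integrate \eqref{eq entropy}, and use \eqref{eq U} and Lemma \ref{lemma ellipsoid} with $\varepsilon=\sigma/2$. This gives
\[
\Psi_{m_j}(z^j)\ge\frac\sigma2\sum_{k\in\mathcal G}a_{k,j}-O(1)\to\infty .
\]

Let $0<p<1$, and let $k=\max\mathcal G$. By \eqref{eq entropy}, $h_{E_j}$ is bounded below by a positive constant outside $U_{k,j}$. By \eqref{eq U}, this set has $\mu_{m_j}$-measure at least $\sigma$. So $\int h_{E_j}^p\,d\mu_{m_j}$ is bounded away from $0$. Also, $\log h_{E_j}\ge-\sum_ia_{i,j}$ everywhere. Lemma \ref{lemma ellipsoid} with $\varepsilon=\lambda_1/2$ now gives
\[
\Psi_{m_j}(z^j)\ge\Big(\frac{\lambda_1}2-\frac1{m_j}\Big)\sum_{i=1}^{n-1}a_{i,j}-O(1)\to\infty .
\]

For the second claim, note that $\Psi_m\ge-\log(r_n/r_1)-\frac1\kappa\log I_q(B)$. A sequence with $m_j\to\infty$ and $\Psi_{m_j}(z^j)\to-\infty$ would therefore have $r_n/r_1\to\infty$, contrary to the first claim.
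\end{proof}

The functional $J_m$ itself need not be bounded below. We use the following standard minimax principle; see \cite[Theorems 2.8 and 2.9]{Wil}.

\begin{theorem}\label{thm minimax}
Let $f\in C^1(\mathbb R^N)$, let $D$ be a compact metric space, and let $D_0\subset D$ be closed and nonempty. Let $\gamma_0:D\to\mathbb R^N$ be continuous, and let $\Gamma$ be the set of continuous maps $\gamma:D\to\mathbb R^N$ that agree with $\gamma_0$ on $D_0$. If
\[
c:=\inf_{\gamma\in\Gamma}\max_Df\circ\gamma>\max_{D_0}f\circ\gamma_0,
\]
then there is a sequence $s^i$ with $f(s^i)\to c$ and $\nabla f(s^i)\to0$.
\end{theorem}

By Ekeland's principle, the same conclusion holds with $c=\inf f$ when $f$ is bounded below.

\begin{prop}\label{prop discrete}
There is a constant $c_2$ such that, for all large $m$, some $z^m\in X_m$ satisfies $J_m(z^m)\le c_2+1$ and
\begin{equation}\label{eq almost}
|\partial_vJ_m(z^m)|\le\frac1m\,\partial_v\Phi_m(z^m)\qquad\text{for all }v\in\Omega_m .
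\end{equation}
\end{prop}
\begin{proof}
\emph{Step 1: a set on which $J_m$ is bounded below.} Define $\beta:X_m\to L$ by
\[
\beta(z)=\sum_{v\in\Omega_m}\partial_v\Phi_m(z)\,v' .
\]
If $\beta(z)=o$ and $x\in\Int P_m(z)$, then concavity and Lemma \ref{lemma cone}(a) give
\[
\Phi_m(z-\hat x)-\Phi_m(z)\le-\sum_v\partial_v\Phi_m(z)\,x\cdot v=-x\cdot\beta(z)-\sum_v\partial_v\Phi_m(z)\,x''\cdot v\le0 .
\]
By \eqref{eq compare} and Lemma \ref{lemma coercive}, there is $c_1$ such that, for all large $m$,
\begin{equation}\label{eq lower}
J_m(z)\ge-c_1\qquad\text{whenever }\beta(z)=o.
\end{equation}

\emph{Step 2: a disc on which $J_m$ is bounded above.} Choose $\varrho>0$ with $e+2\varrho B\subset C$. By \eqref{eq polar} and compactness, there is $\tau\in(0,\varrho)$ such that, for all large $m$,
\begin{equation}\label{eq tau}
\max_{v\in\Omega_m}v\cdot(y-e)>\tau\qquad\text{for all }y\in L\text{ with }|y|=\varrho .
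\end{equation}
For $y\in L$, put
\[
\gamma_0(y)=\tau+\hat e-\hat y,\qquad D_m=\{y\in L:\gamma_0(y)\in X_m\}.
\]
The set $D_m$ is convex and open in $L$. It contains $o$, by Lemma \ref{lemma cone}(a). By \eqref{eq tau}, it is contained in $\varrho B$. For $y\in D_m$, we therefore have $P_m(\gamma_0(y))\supset e-y+\tau B$ and $\gamma_0(y)\le1+2\varrho$. With $\phi(y)=\Phi_m(\gamma_0(y))$, it follows that
\begin{equation}\label{eq upper}
J_m(\gamma_0(y))\le\phi(y)-\frac1\kappa\log I_q(\tau B)\le c_2:=\log(1+2\varrho)-\frac1\kappa\log I_q(\tau B).
\end{equation}

\emph{Step 3: linking.} Fix $m$, and identify $X_m$ with $\mathbb R^{\Omega_m}$ by the coordinates $\log z_v$. We claim that there is a sequence in $X_m$ along which $J_m$ converges to a number at most $c_2$ and $z_v\partial_vJ_m\to0$ for all $v$. By the last inequality in \eqref{eq Phi}, a sufficiently late term of this sequence can serve as $z^m$.

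If $L=\{o\}$, the claim follows from \eqref{eq lower}, \eqref{eq upper} and Ekeland's principle.

Let $L\ne\{o\}$. The function $\phi$ is concave, and it tends to $-\infty$ at the boundary of $D_m$. So for large $R$, the set $D=\{\phi\ge-R\}$ is a compact convex neighborhood of $o$ in $L$, and $\phi=-R<\phi(o)$ on $\partial D$. By \eqref{eq upper}, we may take $R$ so large that $J_m\circ\gamma_0<-c_1$ on $\partial D$. Since $\nabla\phi=-\beta\circ\gamma_0$, concavity gives
\[
\beta(\gamma_0(y))\cdot y\ge\phi(o)-\phi(y)>0\qquad\text{for }y\in\partial D .
\]
Let $\gamma:D\to X_m$ be continuous and equal to $\gamma_0$ on $\partial D$. Then $\beta\circ\gamma:D\to L$ has Brouwer degree $1$ with respect to $o$, so it has a zero. By \eqref{eq lower}, $\max_DJ_m\circ\gamma\ge-c_1$. Thus Theorem \ref{thm minimax} applies with $D_0=\partial D$, and the minimax value is at most $c_2$ by \eqref{eq upper}.
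\end{proof}

\section{The general case}\label{sec general}

Let $z^m$ be as in Proposition \ref{prop discrete}, and write $P_m=P_m(z^m)$. The conclusions of that proposition are unchanged when $z^m$ is rescaled, so we may assume $\kappa I_q(P_m)=1$. By \eqref{eq dJ} and \eqref{eq almost},
\begin{equation}\label{eq EL}
F_q(P_m,\{v\})=(1+\vartheta_{m,v})\,\partial_v\Phi_m(z^m),\qquad|\vartheta_{m,v}|\le\frac1m,\qquad v\in\Omega_m.
\end{equation}
In particular, each $v\in\Omega_m$ is a facet normal of $P_m$, so $z^m_v=h_{P_m}(v)$. The remaining facet normals lie in $W$, where $h_{P_m}=0$. Hence $F_{p,q}(P_m,\cdot)$ is concentrated on $\Omega_m$.

\begin{lemma}\label{lemma bounded}
A subsequence of $P_m$ converges to some $K\in\kn$ with $o\in K$.
\end{lemma}
\begin{proof}
Let $x\in\Int P_m$. By concavity, \eqref{eq Phi}, \eqref{eq EL} and \eqref{eq total},
\begin{align*}
\Phi_m(z^m-\hat x)-\Phi_m(z^m)&\le\sum_v\partial_v\Phi_m(z^m)\,h_{P_m-x}(v)-1\\
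&\le2\int_\sn h_{P_m-x}\,dF_q(P_m,\cdot)-1=1 .
\end{align*}
So \eqref{eq compare} gives $\Psi_m(z^m)\le c_2+2+\log n$. By Lemma \ref{lemma coercive}, the ratios $r_n/r_1$ of the ellipsoids $E_{P_m}$ are bounded. Since $\kappa I_q(P_m)=1$, their semi-axes are bounded above and bounded away from $0$. As $o\in P_m$, the Blaschke selection theorem completes the proof.
\end{proof}

In the rest of this section, limits are taken along this subsequence. Since $F_{p,q}$ is homogeneous of degree $\kappa-p>0$, it suffices to show that $F_{p,q}(K,\cdot)$ is a positive multiple of $\mu$. For the same reason, the assumption $|\mu|=1$ loses no generality.

\subsection{The case $0<p<1$}
\begin{proof}[Proof of the existence part of Theorem \ref{thm p}]
Put $A_m=\int h_{P_m}^p\,d\mu_m$. Then $A_m\to A=\int h_K^p\,d\mu$. By \eqref{eq EL}, for $v\in\Omega_m$,
\begin{equation}\label{eq EL p}
F_{p,q}(P_m,\{v\})=(1+\vartheta_{m,v})\Big[\frac{1-1/m}{A_m}+\frac{h_{P_m}(v)^{-p}}m\Big]\mu_m(\{v\}).
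\end{equation}
Dropping the second term in the bracket and passing to the limit, we get $A\,F_{p,q}(K,\cdot)\ge\mu$. Hence $A>0$. Moreover, $\mu$ vanishes on $\{h_K=0\}$, because $F_{p,q}(K,\cdot)$ does. Next, multiply \eqref{eq EL p} by $h_{P_m}(v)^p$ and pass to the limit. This gives $h_K^p\,dF_{p,q}(K,\cdot)=A^{-1}h_K^p\,d\mu$. Therefore $F_{p,q}(K,\cdot)=\mu/A$.
\end{proof}

The necessity statement for $n=2$ is part of Lemma \ref{lemma antipodal} below.

\subsection{The case $p=0$}
\begin{proof}[Proof of Theorem \ref{thm log}]
Here \eqref{eq EL} says that $F_{0,q}(P_m,\{v\})=(1+\vartheta_{m,v})\mu_m(\{v\})$ for $v\in\Omega_m$. Passing to the limit gives $F_{0,q}(K,\cdot)=\mu$.

Suppose that $\Omega$ is finite and $L=\rn$. Then $W=\emptyset$, so the facet normals of all $P_m$ lie in $\Omega$. Hence $K$ is a polytope with facet normals in $\Omega$. Each point of $\Omega$ is an atom of $\mu$, so $h_K>0$ on $\Omega$, and $o\in\Int K$.
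\end{proof}

\section{Sharpness}\label{sec sharp}

\subsection{The constants}
Fix a subspace $\xi$ of dimension $k\in\{1,\dots,n-1\}$. For $s>0$, let $T_s$ be the linear map that multiplies $\xi$ by $s$ and fixes $\xi^\perp$.

\begin{lemma}\label{lemma stretch}
If $Q_j\to Q$ in $\kn$ and $s_j\to0^+$, then
\[
\limsup_{j\to\infty}\;s\frac{d}{ds}\log I_q(T_sQ_j)\Big|_{s=s_j}\le\kappa\lambda_k .
\]
\end{lemma}
\begin{proof}
Put $\alpha=n+1-q$ and $s=s_j$. By \eqref{eq linear}, the quantity to be estimated equals $2k-\alpha R_j$, where
\[
R_j=\frac{\int_\sn g_{Q_j}(u)\,s^2|\pi_\xi u|^2\,|T_su|^{-\alpha-2}\,du}{\int_\sn g_{Q_j}(u)\,|T_su|^{-\alpha}\,du}\in[0,1].
\]
Note that $g_{Q_j}\to g_Q>0$ uniformly.

If $k+1\le q\le n+1$, then $\alpha\ge0$ and $\kappa\lambda_k=2k$, and we are done. If $q>n+1$, then again $\kappa\lambda_k=2k$, and $R_j\to0$ by dominated convergence.

Let $q<k+1$, so that $\alpha>n-k$. Write $u=\sqrt{1-|y|^2}\,\omega+y$, with $\omega\in\xi\cap\sn$ and $y\in\xi^\perp\cap B$. Then $du=(1-|y|^2)^{(k-2)/2}\,d\omega\,dy$. Multiply both integrals in $R_j$ by $s^{\alpha-(n-k)}$. The contribution of $|y|\ge1/2$ then tends to $0$. On $|y|<1/2$, substitute $y=s\eta$ and use dominated convergence. The common factor $\int g_Q(\omega)\,d\omega$ cancels, and
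\[
R_j\to\frac{\int_{\xi^\perp}(1+|\eta|^2)^{-\alpha/2-1}\,d\eta}{\int_{\xi^\perp}(1+|\eta|^2)^{-\alpha/2}\,d\eta}=\frac{\alpha-(n-k)}\alpha .
\]
Hence $2k-\alpha R_j\to k+q-1=\kappa\lambda_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm optimal}]
Let $v_0,\dots,v_k\in\xi$ and $y_0,\dots,y_{n-k}\in\xi^\perp$ be unit vectors forming centered regular simplices. For $\varepsilon>0$, put $w_i=(v_0+\varepsilon y_i)/\sqrt{1+\varepsilon^2}$ and
\[
\Omega=\{v_0,\dots,v_k,w_0,\dots,w_{n-k}\}.
\]
This set positively spans $\rn$.

Let $\zeta$ be a nonzero subspace that is positively spanned by $\Omega\cap\zeta$. If $\zeta$ contains no $w_i$, then $\zeta=\xi$. If it contains some $w_i$, then projecting onto $\xi^\perp$ shows that it contains all of them. It then contains $v_0$ and $\xi^\perp$, and projecting onto $\xi$ shows that $\zeta=\rn$. So $\xi$ is the only essential subspace.

Fix $\lambda'\in(\lambda_k,\lambda)$. Let $\mu$ give mass $\lambda'$ to $v_0$, divide the mass $\lambda-\lambda'$ equally among $v_1,\dots,v_k$, and divide the mass $1-\lambda$ equally among the $w_i$. We show that $\mu$ has no solution with $o\in\Int K$ when $\varepsilon$ is small.

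Suppose that $G_q(K,\cdot)=\mu$ and $o\in\Int K$. Then the surface area measure of $K$ has support $\Omega$, so $K$ is a polytope whose set of facet normals is $\Omega$. Put
\begin{gather*}
\Delta=\{x\in\xi:x\cdot v_0\le1,\ x\cdot v_i\le0\text{ for }1\le i\le k\},\\
\Sigma=\{y\in\xi^\perp:y\cdot y_i\le1\text{ for all }i\}.
\end{gather*}
Note that $x\cdot v_0\ge0$ on $\Delta$. After translating first along $\xi$ and then along $\xi^\perp$, the body $K$ becomes
\[
K_a=\{x+y:x\in a\Delta,\ \varepsilon y\in(b-x\cdot v_0)\Sigma\}
\]
for some $a,b$. We have $0<a<b$, because $v_0$ is a facet normal. The width of $K$ in the direction $v_0$ is $a$, so $h_K(v_0)\le a$.

For $r>1$ close to $1$, we have $K_{ra}\subset T_rK_a$, because $b-x\cdot v_0\le b-x\cdot v_0/r$ for $x\in ra\Delta$. By \eqref{eq variation},
\begin{equation}\label{eq facet}
\lambda'=\frac{h_K(v_0)F_q(K,\{v_0\})}{\kappa I_q(K)}\le\frac1\kappa\,\frac d{dr}\log I_q(K_{ra})\Big|_{r=1}\le\frac1\kappa\,\frac d{dr}\log I_q(T_rK_a)\Big|_{r=1}.
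\end{equation}
Now $K_a=(b/\varepsilon)\,T_{\varepsilon t}Q_t$, where $t=a/b$ and
\[
Q_t=\{x+y:x\in\Delta,\ y\in(1-t\,x\cdot v_0)\Sigma\}.
\]
The bodies $Q_t$, $0\le t\le1$, form a compact subset of $\kn$ that does not depend on $\varepsilon$. If solutions existed for a sequence $\varepsilon\to0$, then \eqref{eq facet} and Lemma \ref{lemma stretch} would give $\lambda'\le\lambda_k$, a contradiction.
\end{proof}

\subsection{Obstructed supports}
We first consider antipodal points. For $q=1$, the sharp restriction on their cone volumes was found by B\"or\"oczky-Heged\H{u}s \cite{BH}.

\begin{lemma}\label{lemma antipodal}
Let $q>0$, $K\in\kn$, $o\in K$, and $u\in\sn$.
\begin{enumerate}[(a)]
\item For $p<1$, the support of $F_{p,q}(K,\cdot)$ is not $\{u,-u\}$.
\item There is $\delta=\delta(n,q)>0$ such that
\[
\min\{G_q(K,\{u\}),G_q(K,\{-u\})\}\le\Big(\frac12-\delta\Big)I_q(K).
\]
\end{enumerate}
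\end{lemma}
\begin{proof}
Below, $c>0$ depends only on $n$ and $q$ and may change from line to line. Let $\theta$ be a unit vector orthogonal to $u$, and let $l$ be the length of a longest chord of $K$ parallel to $\theta$. We first show that
\begin{equation}\label{eq chord}
l\int_\sn(v\cdot\theta)_+\,dF_q(K,v)\ge c\,I_q(K).
\end{equation}
For $y\in\pi_{\theta^\perp}K$, let $z(y)$ be the upper endpoint of the chord of $K$ over $y$. By \eqref{eq def F}, the integral in \eqref{eq chord} is a constant multiple of $\int\wt V_{q-1}(K,z(y))\,dy$.

Let $q\le1$. At almost every boundary point $z$, we have $0<\rho_{K,z}\le2n\rho_{E_K}$ on an open hemisphere. So $\wt V_{q-1}(K,z)\ge cI_q(K)/V(K)$, by \eqref{eq john} and \eqref{eq Iq ellipsoid}. Since $V(K)\le l\,\mathcal H^{n-1}(\pi_{\theta^\perp}K)$, inequality \eqref{eq chord} follows.

Let $q>1$, and put $A(x)=\mathcal H^{n-1}(\{y:z(y)+x\in K\})$. Each chord of $K\cap(K-x)$ parallel to $\theta$ shares its upper endpoint with a chord of $K$ or of $K-x$. Therefore
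\[
V(K\cap(K-x))\le l\,\big(A(x)+A(-x)\big).
\]
Integrating against $|x|^{q-1-n}\,dx$ and using \eqref{eq riesz} gives \eqref{eq chord}.

Now suppose that $h_K(u)>0$ and $h_K(-u)>0$. Put $w=h_K(u)+h_K(-u)$ and $t=\min\{h_K(u),h_K(-u)\}/w$. Shrink the longest chord toward a point of $K$ that is farthest from $u^\perp$ on the other side. This produces points $a,b\in K\cap u^\perp$ with $b-a=tl\theta$. The function $((b-a)\cdot v)_+$ is at most $h_K(v)-a\cdot v$, and both it and $a\cdot v$ vanish at $v=\pm u$. By \eqref{eq total} and \eqref{eq chord},
\begin{equation}\label{eq rest}
\int_{\sn\setminus\{\pm u\}}h_K\,dF_q(K,\cdot)=\int_{\sn\setminus\{\pm u\}}(h_K(v)-a\cdot v)\,dF_q(K,v)\ge c\,t\,I_q(K).
\end{equation}

If the support of $F_{p,q}(K,\cdot)$ were $\{u,-u\}$, then $t>0$ and the left side of \eqref{eq rest} would vanish. This proves (a).

For (b), we may assume that both $G_q(K,\{\pm u\})$ are at least $I_q(K)/4$. Apply \eqref{eq total} with $x\in K$ on the supporting hyperplane with normal $\mp u$. This gives $wF_q(K,\{\pm u\})\le\kappa I_q(K)$, and hence $h_K(\pm u)\ge w/4$. So $t\ge1/4$, and (b) follows from \eqref{eq rest}.
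\end{proof}

For $q=1$, a similar restriction holds for any positively dependent directions.

\begin{lemma}\label{lemma circuit}
Let $K\in\kn$ and $o\in K$. If $o$ is in the convex hull of $v_0,\dots,v_k\in\sn$, then
\[
\min_iG_1(K,\{v_i\})\le\frac{V(K)}{n+1}.
\]
\end{lemma}
\begin{proof}
Let $x_0$ be the centroid of $K$. We use the known bound
\begin{equation}\label{eq centroid}
G_1(K-x_0,\{v\})\le\frac{V(K)}{n+1},\qquad v\in\sn;
\end{equation}
see \cite{EF} for a more general inequality. We recall its proof. Let $A(t)$ be the area of the section of $K$ at depth $t$ below the supporting hyperplane with normal $v$. We may assume $A(0)>0$. Put $H=nV(K)/A(0)$ and $A_0(t)=A(0)(1-t/H)_+^{n-1}$. Both $A$ and $A_0$ have integral $V(K)$ over $[0,\infty)$, and $A^{1/(n-1)}$ is concave on its support, which lies in $[0,H]$. So $A-A_0$ is first nonnegative and then nonpositive. Hence
\[
h_{K-x_0}(v)V(K)=\int_0^\infty tA(t)\,dt\le\int_0^\infty tA_0(t)\,dt=\frac{HV(K)}{n+1},
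\]
which is \eqref{eq centroid}.

Since $o$ is in the convex hull of the $v_i$, we have $x_0\cdot v_i\le0$ for some $i$. For this $i$, we get $h_K(v_i)\le h_{K-x_0}(v_i)$, and so $G_1(K,\{v_i\})\le G_1(K-x_0,\{v_i\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm support}]
Assume (ii). By Lemma \ref{lemma essential}(b) and Carath\'eodory's theorem, a measure with support $\Omega$ has no essential subspace. So (i) follows from Theorem \ref{thm log}, for all $n$ and $q$.

Conversely, suppose that $o$ is in the convex hull of distinct points $v_0,\dots,v_k\in\Omega$, where $k+1\le n$. Let $\nu$ be a probability measure with support $\Omega$, and for $0<\varepsilon<1$ put
\[
\mu=\frac{1-\varepsilon}{k+1}\sum_{i=0}^k\delta_{v_i}+\varepsilon\nu .
\]
Then $\mu$ has support $\Omega$. If $q=1$ and $\varepsilon$ is small, each $v_i$ has mass greater than $1/(n+1)$, so $\mu$ is not a cone-volume measure by Lemma \ref{lemma circuit}. If $n=2$, then $k=1$ and $v_1=-v_0$. For small $\varepsilon$, Lemma \ref{lemma antipodal}(b) then shows that $\mu$ is not a cone-chord measure.
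\end{proof}

\end{document}
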